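\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathscr H}
\newcommand{\br}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\NED}{\mathit{NED}}
\newcommand{\CNED}{\mathit{CNED}}
\newcommand{\TNED}{\mathit{TNED}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{Mod}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[Linking and exceptional sets]{Linking and exceptional sets for the definition of quasiconformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

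\begin{abstract}
Ntalampekos proved that a homeomorphism of $\R^n$ is quasiconformal if its eccentric distortion is bounded outside a $\CNED$ set. We extend this theorem to a larger class of exceptional sets and find the optimal dilatation. For each $n\geq3$ the new class contains a Cantor set of dimension $n-1$ that is not $\CNED$. This set is removable for quasiconformal homeomorphisms, and even for quasiconformal embeddings of its complement, but it is not removable for continuous $W^{1,p}$ functions for any $p<\infty$. Thus the conjecture that removable sets are $\CNED$ fails in every dimension $n\geq 3$, and so does the analogue of the Ahlfors--Beurling characterization of $\NED$ sets. The proof rests on linking. We also show that, in the definition of quasiconformality, bounded eccentricity can be weakened to a lower bound on volume.
\end{abstract}

\maketitle

\section{Introduction}

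\subsection{Exceptional sets for the eccentric distortion}
Let $n\geq2$, let $\Omega\subset\R^n$ be open, and let $f\colon\Omega\to\R^n$ be a topological embedding. Embeddings are understood to preserve orientation, and $m_n$ is Lebesgue measure. The map $f$ is \emph{$K$-quasiconformal} if $f\in W^{1,n}_{\loc}(\Omega)$ and $\|Df\|^n\leq KJ_f$ a.e. Gehring \cite{Geh62} showed that $f$ is quasiconformal exactly when
$$H_f(x)=\limsup_{r\to0}\frac{\max_{|y-x|=r}|f(y)-f(x)|}{\min_{|y-x|=r}|f(y)-f(x)|}$$
is bounded in $\Omega$; see also \cite[\S34]{Vai71}. Heinonen--Koskela \cite{HK95} replaced the upper limit by a lower limit, and Kallunki--Koskela \cite{KK00} did so while allowing an exceptional set of $\sigma$-finite Hausdorff $(n-1)$-measure.

Ntalampekos \cite{Nta24a} relaxed both the pointwise condition and the condition on the exceptional set. The \emph{eccentricity} of a bounded open set $U$ is the infimum of all $M\geq1$ such that $B\subset U\subset MB$ for some open ball $B$. The \emph{eccentric distortion} $E_f(x)$ is the infimum of all $M$ for which $x$ has arbitrarily small open neighborhoods $U$ such that $U$ and $f(U)$ have eccentricity at most $M$. Note that $E_f\leq H_f$. Write $\Gamma(F_1,F_2)$ for the family of paths in $\R^n$ joining $F_1$ to $F_2$, and $\mathcal F_\sigma(A)$ for the family of paths $\gamma$ whose trace $|\gamma|$ contains at most countably many points of $A$. A set $A\subset \R^n$ is $\CNED$ (countably negligible for extremal distances) if
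$$\md_n(\Gamma(F_1,F_2)\cap\mathcal F_\sigma(A))=\md_n\Gamma(F_1,F_2)$$
for all disjoint continua $F_1,F_2$. The main theorem of \cite{Nta24a} says that $\CNED$ sets are exceptional for the condition that $E_f$ be bounded.

There has been good reason to expect that this class is optimal. Call a closed set $A$ \emph{quasiconformally removable} if each homeomorphism of $\R^n$ that is quasiconformal off $A$ is quasiconformal. The main known classes of removable sets are $\CNED$, and it was proposed in \cite{Nta24a} and \cite[Problem 1.12]{Nta24b} that all removable sets are. Very recently, Ntalampekos \cite{Nta26} proved that a compact set is $\CNED$ if and only if it is removable for continuous $W^{1,n}$ functions. Relying on a theorem announced by OpenAI \cite{OAI26}, he deduced that for $n=2$ these sets are precisely the removable ones.

Hence a larger class of compact exceptional sets cannot be found by treating the coordinates of $f$ as arbitrary continuous Sobolev functions. We use instead a topological property of the function $|f-f(x)|$, namely that its small sublevel sets are contractible.

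A \emph{bump} is a continuous function $u\colon\R^n\to[0,1]$ with compact support such that $\{u>t\}$ is contractible for every $t\in(0,1)$. A Borel function $\rho\colon \R^n\to[0,\infty]$ is an \emph{upper gradient of $u$ modulo $A$} if
\begin{equation}\label{eq:ug}
|u(\gamma(b))-u(\gamma(a))|\leq\int_\gamma\rho\,ds
\end{equation}
for almost every path $\gamma\colon[a,b]\to\R^n$ in $\mathcal F_\sigma(A)$. Here and below, ``almost every path'' means all paths outside a family of $n$-modulus zero.

\begin{definition}\label{def:tned}
A set $A\subset\R^n$ is \emph{topologically negligible for extremal distances}, written $A\in\TNED$, if there is $c>0$ with the following property. If $\rho$ is an upper gradient modulo $A$ of a bump $u$, and if there are non-degenerate continua $F_1\subset\{u=1\}$ and $F_2\subset\{u=0\}$ with
\begin{equation}\label{eq:close}
\dist(F_1,F_2)\leq2\min\{\diam (F_1),\diam (F_2)\},
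\end{equation}
then $\int\rho^n\geq c$.
\end{definition}

The set $A$ is not required to be closed or measurable. Every $\CNED$ set is $\TNED$, and measurable $\TNED$ sets have measure zero (Lemma \ref{lem:basic}). Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $f\colon\Omega\to\R^n$ be a topological embedding, let $A\in\TNED$, and let $G\subset\Omega$ satisfy $m_n(G)=0$ or $m_n(f(G))=0$. Suppose that $H\geq 1$ and
$$E_f\leq H\ \text{ on }\Omega\setminus(A\cup G),\qquad E_f<\infty\ \text{ on }G.$$
Then $f$ is $H^{2(n-1)}$-quasiconformal, and $H_f\leq H^2$ a.e. Both bounds are optimal for all $n$ and $H$.
\end{theorem}

For $A\in\CNED$, and with an unspecified dilatation $K(n,H)$, this is \cite[Theorem 1.3]{Nta24a}. The proof, given in Section \ref{sec:main}, uses the upper gradient constructed in that paper. Since $H_f$ is bounded wherever $f$ is $K$-quasiconformal, we obtain a removability statement.

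\begin{corollary}\label{cor:removable}
If $A\in\TNED$ is closed, then every embedding of $\Omega$ that is $K$-quasiconformal in $\Omega\setminus A$ is $K$-quasiconformal in $\Omega$.
\end{corollary}

\subsection{Removable sets that are not $\CNED$}
For compact sets in the plane, Corollary \ref{cor:removable} and the result quoted from \cite{Nta26} give $\TNED=\CNED$. In all higher dimensions the new class is strictly larger.

\begin{theorem}\label{thm:cantor}
For each $n\geq3$ there is a Cantor set $Z\subset\R^n$ of Hausdorff dimension $n-1$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $Z\in\TNED$. In particular, $Z$ is quasiconformally removable.
\item For every open set $\Omega$, each $K$-quasiconformal embedding of $\Omega\setminus Z$ into $\R^n$ extends to a $K$-quasiconformal embedding of $\Omega$ into $\R^n\cup\{\infty\}$.
\item There is a continuous function on $\R^n$ that lies in $W^{1,p}(\R^n\setminus Z)$ for all $1\leq p<\infty$ but not in $W^{1,1}_{\loc}(\R^n)$.
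\item $Z\notin\CNED$.
\end{enumerate}
\end{theorem}

The dimension is the least possible, because sets of $\sigma$-finite Hausdorff $(n-1)$-measure are $\CNED$ \cite[Theorem 1.5]{Nta24b}. Parts (i) and (iv) answer \cite[Problem 1.12]{Nta24b} in the negative for every $n\geq3$. Parts (i) and (iii) show that quasiconformal and Sobolev removability differ in space; the question of their equivalence goes back to Bishop \cite{Bis94} and Jones--Smirnov \cite{JS00}.

Part (ii) concerns an older problem. The $\NED$ sets are defined like the $\CNED$ sets, using paths that avoid the set, so they form a smaller class. Ahlfors--Beurling \cite{AB50} proved that a compact planar set is removable for conformal embeddings if and only if it is $\NED$. For $n\geq3$, closed $\NED$ sets are removable for quasiconformal embeddings \cite{AS74,VG77}, and the converse is recorded as open in \cite[\S1.2]{Nta24b}. By (ii) and (iv), the converse is false.

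The complement of $Z$ contains, at a sequence of scales, a periodic \emph{chain mail}: a family of disjoint pieces, each linked with its neighbors. A continuous function can take a different constant value on each piece. A homeomorphism cannot pull linked pieces apart, so its energy on the pieces controls its behavior across the gaps. This is the content of the \emph{chain mail lemma} in Section \ref{sec:mail}. Linking has been used to constrain quasiconformal maps in other problems, notably by Freedman--Skora \cite{FS87}, Freedman--He \cite{FH91}, and Semmes \cite{Sem96}. We do not know whether every removable compact set in $\R^n$, $n\geq3$, is $\TNED$.

\subsection{A volume definition of quasiconformality}
Our last result weakens the pointwise hypothesis in all dimensions $n\geq2$. Let $V_f(x)$ be the infimum of all $M$ for which there are Borel sets $U\ni x$ of arbitrarily small positive diameter with
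$$\diam(U)^n\leq M\,m_n(U)\quad\text{and}\quad\diam(f(U))^n\leq M\,m_n(f(U)).$$
We have $V_f\leq C(n)E_f^n$, but now neither $U$ nor $f(U)$ has to contain a ball.

\begin{theorem}\label{thm:volume}
Let $f$ and $G$ be as in the first sentence of Theorem \ref{thm:main}. Let $A$ be the union of a closed $\TNED$ set and a set of $\sigma$-finite Hausdorff $(n-1)$-measure. If $V_f\leq H$ on $\Omega\setminus(A\cup G)$ and $V_f<\infty$ on $G$, then $f$ is $C(n)H^n$-quasiconformal.
\end{theorem}

Already for $A=G=\emptyset$ this strengthens \cite[Theorem 1.2]{Nta24a}. For balls centered at $x$, a condition of this kind was used by Koskela--Rogovin \cite{KR05}. The proof, in Section \ref{sec:volume}, sorts the sets of a cover by size before selecting from them, in the spirit of \cite{BKR07}, and it needs only the $5B$-covering lemma. We do not know whether Theorem \ref{thm:volume} holds for all non-closed $\TNED$ sets.

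\section{The chain mail lemma}\label{sec:mail}

We write $N_r(S)$ for the open $r$-neighborhood of a set $S$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$. The letter $C$ denotes constants that depend only on $n$, unless we indicate otherwise.

\subsection{Difference quotients}
For $\delta>0$ and $z\in\Z^n$ let $Q_z^\delta=\delta(z+[-1/2,1/2)^n)$. We will use the following standard criterion.

\begin{lemma}\label{lem:difference}
Let $V\subset\R^n$ be bounded and open, let $1\leq i\leq n$, and let $\delta_k\to0^+$. Suppose that the step functions $u_k=\sum_z a_z^k\chi_{Q_z^{\delta_k}}$ converge to $u$ in $L^1$ of a neighborhood of $\br V$, and that
$$\Lambda\coloneqq\liminf_{k\to\infty}\sum_{z:\,Q_z^{\delta_k}\cap V\neq\emptyset}|a^k_{z+e_i}-a^k_z|^n<\infty.$$
Then the distributional derivative $\partial_iu$ lies in $L^n(V)$, and $\int_V|\partial_iu|^n\leq\Lambda$.
\end{lemma}

\begin{proof}
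The $k$-th sum bounds $\int_V|g_k|^n$, where $g_k=\delta_k^{-1}(u_k(\cdot+\delta_ke_i)-u_k)$. For $\varphi\in C_c^\infty(V)$ we have
$$\int g_k\varphi=\int u_k\,\frac{\varphi(\cdot-\delta_ke_i)-\varphi}{\delta_k}\to-\int u\,\partial_i\varphi.$$
The claim follows from H\"older's inequality and duality.
\end{proof}

\subsection{Chain mail}
For the rest of this section $n\geq3$. A \emph{link} is a pair $(\sigma,\tau)$ consisting of a round circle $\sigma$ and a round $(n-2)$-sphere $\tau$ that are disjoint and have linking number $\pm1$. Each member of a link is homologically non-trivial in the complement of the other. A real function $u$ on an open set $U$ \emph{respects links} if $u(\sigma)\cap u(\tau)\neq\emptyset$ for every link contained in $U$.

For $1\leq i\leq n$ let $i'=i+1$, taken modulo $n$, and define
\begin{align*}
\sigma_i&=\{x\in\operatorname{span}(e_i,e_{i'}):|x-0.45e_i|=0.1\},\\
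\tau_i&=\{x\in\R^n:x_{i'}=0,\ |x-0.55e_i|=0.1\}.
\end{align*}
The circle $\sigma_i$ crosses the hyperplane $\{x_{i'}=0\}$ at $0.55e_i$ and $0.35e_i$. The first point lies inside $\tau_i$ and the second outside, so $(\sigma_i,\tau_i)$ is a link. Set
$$P=\br B(0,0.35)\cup\bigcup_{i=1}^n\big(\sigma_i\cup(\tau_i-e_i)\big).$$
This is a continuum, since $\sigma_i$ and $\tau_i-e_i$ touch the ball at $0.35e_i$ and $-0.35e_i$.

The translates $P+z$, $z\in\Z^n$, are pairwise disjoint. Indeed, $\sigma_i\cup\tau_i$ lies in $\br B(e_i/2,0.15)$, and the balls $\br B(z+e_i/2,0.15)$, $z\in \Z^n$, $1\leq i\leq n$, are pairwise disjoint. Moreover, $\br B(e_i/2,0.15)$ meets $\bigcup_z\br B(z,0.35)$ only at the points $0.35e_i\in\sigma_i\setminus\tau_i$ and $0.65e_i\in\tau_i\setminus\sigma_i$.

We fix $\eta=\eta(n)>0$ so small that the domain $T=N_\eta(P)$ has pairwise disjoint closed translates $\br T+z$, $z\in\Z^n$. The \emph{chain mail} is the open set
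$$\mathcal M=\bigcup_{z\in\Z^n}(T+z).$$
If $|v|,|w|<\eta$, then $\sigma_i+v\subset T$ and $\tau_i+w\subset T+e_i$. These two sets stay disjoint as $v$ and $w$ move to $0$, so $(\sigma_i+v,\tau_i+w)$ is a link.

\begin{lemma}\label{lem:neighbors}
Let $U=T\cup(T+e_i)$, and let $u\in W^{1,n}_{\loc}(U)$ be continuous and respect links. If $a_0$ and $a_1$ are the averages of $u$ over $B(0,1/4)$ and $B(e_i,1/4)$, then
$$|a_1-a_0|^n\leq C\int_U|\nabla u|^n.$$
\end{lemma}

\begin{proof}
Fix a smooth domain $T_0$ with $\br{N_{\eta/2}(P)}\subset T_0\subset\subset T$. Let $S$ be one of the spheres $\sigma_i$, $\tau_i-e_i$, and let $d$ be its dimension. Since $d<n$, the Sobolev embedding theorem on $S$ gives
$$\max_{S+v}|\varphi|^n\leq C\int_{S+v}(|\varphi|^n+|\nabla\varphi|^n)\,d\h^d$$
for smooth $\varphi$ and $|v|<\eta/2$. Integrating in $v$ and using Fubini's theorem, we get
$$\int_{B(0,\eta/2)}\max_{S+v}|\varphi|^n\,dv\leq C\int_{T_0}(|\varphi|^n+|\nabla\varphi|^n).$$
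By mollification this holds also for $\varphi=u-a_0$. The Poincar\'e inequality in $T_0$ then bounds the right-hand side by $C\int_T|\nabla u|^n$. The same argument applies to $u-a_1$ in $T+e_i$. Hence there are $v,w\in B(0,\eta/2)$ with
$$\max_{\sigma_i+v}|u-a_0|^n+\max_{\tau_i+w}|u-a_1|^n\leq C\int_U|\nabla u|^n.$$
Since $u$ takes a common value on $\sigma_i+v$ and $\tau_i+w$, the triangle inequality finishes the proof.
\end{proof}

\subsection{The chain mail lemma}
We say that a closed set $Z$ \emph{avoids chain mail} if $Z\cap\delta_k\mathcal M=\emptyset$ for some sequence $\delta_k\to0^+$. Such a set misses all the balls $B(\delta_kz,\delta_k/4)$, $z\in\Z^n$. Thus it has no density points, and $m_n(Z)=0$.

\begin{lemma}[Chain mail lemma]\label{lem:mail}
Let $Z$ be a closed set that avoids chain mail, and let $U\subset\R^n$ be open. Suppose that $u\in W^{1,n}_{\loc}(U\setminus Z)$ is bounded and continuous in $U\setminus Z$, respects links there, and satisfies $\int_{U\setminus Z}|\nabla u|^n<\infty$. Then $u\in W^{1,n}_{\loc}(U)$.
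\end{lemma}

\begin{proof}
Let $V\subset\subset U$ be open. Whenever $\delta_k(T+z)\subset U$, let $a_z^k$ be the average of $u$ over $B(\delta_kz,\delta_k/4)$, and otherwise let $a_z^k=0$. The corresponding step functions $u_k$ are uniformly bounded, and by continuity they converge to $u$ at every point of $U\setminus Z$. Hence $u_k\to u$ in $L^1_{\loc}(U)$.

Lemma \ref{lem:neighbors} is invariant under translation and scaling, and the sets $\delta_k(T+z)$ are pairwise disjoint and miss $Z$. So for each $i$ and all large $k$,
$$\sum_{z:\,Q_z^{\delta_k}\cap V\neq\emptyset}|a^k_{z+e_i}-a_z^k|^n\leq C\int_{U\setminus Z}|\nabla u|^n.$$
Now Lemma \ref{lem:difference} gives $u\in W^{1,n}(V)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}
Non-rectifiable paths are always counted among the exceptional ones. We need three standard facts, for which see \cite{Vai71}, \cite[Chapters 5 and 7]{HKST15}, and \cite[Chapters 8 and 9]{Hei01}.
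\begin{enumerate}[(M1)]
\item If a property holds for almost every path, then for almost every path it holds for all subpaths. A Borel function in $L^n_{\loc}(\Omega)$ has finite integral over almost every path in $\Omega$.
\item Let $u$ be continuous in an open set $U$. If $\rho\in L^n(U)$ satisfies \eqref{eq:ug} for almost every path in $U$, then $u\in W^{1,n}_{\loc}(U)$ and $|\nabla u|\leq\rho$ a.e. Conversely, if $u\in W^{1,n}_{\loc}(U)$, then $\rho=|\nabla u|$ satisfies \eqref{eq:ug} for almost every path in $U$.
\item (Loewner property) There is $c_n>0$ such that $\md_n\Gamma(F_1,F_2)\geq c_n$ for all disjoint non-degenerate continua satisfying \eqref{eq:close}.
\end{enumerate}

\begin{lemma}\label{lem:basic}
Every $\CNED$ set is $\TNED$. Every measurable subset of a $\TNED$ set has measure zero.
\end{lemma}

\begin{proof}
Let $A\in\CNED$ and let $u,\rho,F_1,F_2$ be as in Definition \ref{def:tned}. Then $\int_\gamma\rho\,ds\geq1$ for almost every $\gamma\in\Gamma(F_1,F_2)\cap\mathcal F_\sigma(A)$. Hence $\int\rho^n\geq\md_n\Gamma(F_1,F_2)\geq c_n$.

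Next, suppose that $A\in\TNED$ contains a compact set $S$ of positive measure, and let $x$ be a density point of $S$. Let $u$ be the bump that equals $1$ on $F_1=\br B(x,r)$, vanishes outside $B(x,2r)$, and is affine in the radius in between. Put $F_2=\partial B(x,2r)$. A rectifiable path in $\mathcal F_\sigma(A)$ has zero length in $S$, so $\rho=r^{-1}\chi_{\br B(x,2r)\setminus S}$ is an upper gradient of $u$ modulo $A$. But $\int\rho^n\to0$ as $r\to0$, a contradiction.
\end{proof}

The next statement combines Theorem 3.1 and Corollary 3.2 of \cite{Nta24a}. Here $\h^1_\infty$ is the one-dimensional Hausdorff content, which equals the diameter on connected sets.

\begin{theorem}[\cite{Nta24a}]\label{thm:gradient}
Let $f\colon\Omega\to\R^n$ be a topological embedding and let $X,G\subset\Omega$. Suppose that $E_f\leq H$ on $X$, that $E_f<\infty$ on $G$, and that $m_n(G)=0$ or $m_n(f(G))=0$. Then there is a Borel function $\rho_f\colon\Omega\to[0,\infty]$ such that
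$$\h^1_\infty\big(f(|\gamma|\cap(X\cup G))\big)\leq\int_\gamma\rho_f\,ds\quad\text{and}\quad\int_V\rho_f^n\leq C(n,H)\,m_n(f(V))$$
for almost every path $\gamma$ in $\Omega$ and every Borel set $V\subset\Omega$.
\end{theorem}

\subsection{Completing the proof of Theorem \ref{thm:main}}
We first show that $f$ is quasiconformal and then compute its dilatation.

\smallskip\noindent
\textbf{Change of variables.}
Apply Theorem \ref{thm:gradient} with $X=\Omega\setminus(A\cup G)$. Countable sets have zero content. So, by (M1), almost every $\gamma\in\mathcal F_\sigma(A)$ with trace in $\Omega$ satisfies
$$|f(\gamma(t))-f(\gamma(s))|\leq\int_{\gamma|_{[s,t]}}\rho_f\,ds<\infty\quad\text{for all }s<t.$$
By \cite[Theorem 5.3]{Vai71}, this implies the first of the inequalities
\begin{equation}\label{eq:change}
\int_{f\circ\gamma}g\,ds\leq\int_\gamma(g\circ f)\rho_f\,ds,\qquad\int_\Omega(g\circ f)^n\rho_f^n\leq C(n,H)\int g^n
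\end{equation}
for all Borel functions $g\geq0$. The second follows from the volume bound in Theorem \ref{thm:gradient}.

\smallskip\noindent
\textbf{A bound for the metric distortion.}
We use the classical ring argument. Fix $x\in\Omega$ and let $l$ and $L$ be the minimum and maximum of $|f-f(x)|$ on $\partial B(x,r)$. We take $r$ so small that $\br B(x,r)\subset\Omega$ and $\br B(f(x),L)\subset f(\Omega)$, and we assume that $l<L$. Let $\varphi(y)$ be the function $\log(L/|y-f(x)|)/\log(L/l)$ truncated to take values in $[0,1]$. Put
$$g(y)=\frac{\chi_{\{l\leq|y-f(x)|\leq L\}}}{|y-f(x)|\log(L/l)}.$$
Define $u=\varphi\circ f$ and $\rho=(g\circ f)\rho_f$ in $\Omega$, and extend both by zero. Each set $\{u>t\}$, $0<t<1$, is homeomorphic to a ball, so $u$ is a bump.

The function $g$ is an upper gradient of $\varphi$ along all rectifiable paths. Hence \eqref{eq:change} gives \eqref{eq:ug} for almost every path of $\mathcal F_\sigma(A)$ that lies in $\Omega$. If a path leaves $\Omega$, follow it from each endpoint until $u$ first vanishes. The two subpaths so obtained are constant or lie in the support of $u$, which is contained in $\Omega$. Applying \eqref{eq:ug} to them and using (M1), we see that $\rho$ is an upper gradient of $u$ modulo $A$.

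Let $F_1=f^{-1}(\br B(f(x),l))$ and $F_2=f^{-1}(\partial B(f(x),L))$. Both continua meet $\partial B(x,r)$. Moreover, $F_1$ contains $x$, and $F_2$ is the boundary of a bounded open set containing $B(x,r)$. Thus \eqref{eq:close} holds, and
$$c\leq\int\rho^n\leq C(n,H)\int g^n=C'(n,H)\Big(\log\frac Ll\Big)^{1-n},$$
where $c$ is the constant of $A$ in Definition \ref{def:tned}. This bounds $L/l$ independently of $x$ and $r$. So $H_f$ is bounded in $\Omega$, and $f$ is quasiconformal by Gehring's theorem.

\smallskip\noindent
\textbf{The optimal dilatation.}
It follows that $m_n(G)=0$ in either case, and that $f$ is differentiable with $J_f>0$ a.e. Let $x$ be such a point, let $\lambda_+\geq\lambda_-$ be the largest and smallest singular values of $Df(x)$, and let $M>E_f(x)$. There are arbitrarily small open sets $U\ni x$ with
$$B(a,r)\subset U\subset B(a,Mr),\qquad B(b,s)\subset f(U)\subset B(b,Ms).$$
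On $B(a,Mr)$ the map $f$ differs from its affine approximation at $x$ by $o(r)$. Hence $f(U)$ has diameter at least $2\lambda_+r-o(r)$, and it lies in a slab of width $2M\lambda_-r+o(r)$. Therefore
$$\lambda_+r\leq Ms+o(r)\leq M^2\lambda_-r+o(r).$$
We conclude that $H_f(x)=\lambda_+/\lambda_-\leq E_f(x)^2$.

Thus the measurable set where $\lambda_+>H^2\lambda_-$ is contained in $A$, up to a null set. By Lemma \ref{lem:basic} it has measure zero. So $H_f\leq H^2$ and $\|Df\|^n\leq H^{2(n-1)}J_f$ a.e.

Finally, the linear map $f=\operatorname{diag}(H^2,1,\dots,1)$ sends an ellipsoid with semi-axes $r/H,r,\dots,r$ to one with semi-axes $Hr,r,\dots,r$. Hence $E_f\leq H$ everywhere, while $H_f=H^2$ and $\|Df\|^n=H^{2(n-1)}J_f$. \qed

\section{Proof of Theorem \ref{thm:cantor}}\label{sec:cantor}

In this section $n\geq3$. Parts (i) and (ii) of the theorem hold for every Cantor set that avoids chain mail. We prove this first and then construct such a set satisfying (iii).

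\subsection{Avoiding chain mail implies removability}

\begin{lemma}\label{lem:tned}
Every closed set $Z$ that avoids chain mail is $\TNED$.
\end{lemma}

\begin{proof}
Let $u,\rho,F_1,F_2$ be as in Definition \ref{def:tned}, with $\rho\in L^n(\R^n)$. By (M2), $u\in W^{1,n}_{\loc}(\R^n\setminus Z)$ and $|\nabla u|\leq\rho$ a.e.

We claim that $u$ respects links. If not, then for some link $(\sigma,\tau)$ the compact intervals $u(\sigma)$ and $u(\tau)$ are separated by a number $t\in(0,1)$. The contractible set $\{u>t\}$ then contains one member of the link and misses the other, which is impossible.

By Lemma \ref{lem:mail}, $u\in W^{1,n}_{\loc}(\R^n)$. Since $m_n(Z)=0$, properties (M2) and (M3) give $\int\rho^n\geq\int|\nabla u|^n\geq\md_n\Gamma(F_1,F_2)\geq c_n$.
\end{proof}

An embedding that is defined only off $Z$ might in principle undo a link. This cannot happen when $Z$ is totally disconnected.

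\begin{lemma}\label{lem:embedding_links}
Let $Z\subset\R^n$ be compact and totally disconnected, let $B$ be an open ball, and let $g\colon B\setminus Z\to\R^n$ be a topological embedding. Then each coordinate function of $g$ respects links.
\end{lemma}

\begin{proof}
Identify the one-point compactification of $B$ with $S^n$, and let $Z'=(Z\cap B)\cup\{\infty\}$. This is a compact set. It is totally disconnected, because each point of $Z\cap B$ has arbitrarily small neighborhoods that are open and closed in $Z'$. Since $n-2\geq1$, Alexander duality gives $H_1(B\setminus Z)\cong\check H^{n-2}(Z')=0$.

Let $(\sigma,\tau)$ be a link in $B\setminus Z$. The open sets $U=g(B\setminus Z)$ and $V=\R^n\setminus g(\tau)$ cover $\R^n$, and $H_1(U)=0=H_2(\R^n)$. By the Mayer--Vietoris sequence, the map $H_1(U\cap V)\to H_1(V)$ is injective. Now $\sigma$ is non-trivial in $H_1(\R^n\setminus\tau)$, and hence in $H_1(B\setminus(Z\cup\tau))$. So $g(\sigma)$ is non-trivial in $H_1(U\cap V)$, and hence in $H_1(V)$. In particular, $g(\sigma)$ is not contained in a half-space that misses $g(\tau)$. Thus the intervals $g_j(\sigma)$ and $g_j(\tau)$ intersect for every $j$.
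\end{proof}

\begin{lemma}\label{lem:extension}
Every totally disconnected compact set $Z$ that avoids chain mail satisfies the conclusion of Theorem \ref{thm:cantor} \textup{(ii)}.
\end{lemma}

\begin{proof}
Let $f\colon\Omega\setminus Z\to\R^n$ be a $K$-quasiconformal embedding, and let $B\subset\subset\Omega$ be a ball. Choose $w\in\Omega\setminus(Z\cup\br B)$ and an orientation-preserving M\"obius transformation $\psi$ with $\psi(f(w))=\infty$. Then $g=\psi\circ f$ is bounded on $B\setminus Z$, so
$$\int_{B\setminus Z}\|Dg\|^n\leq K\,m_n(g(B\setminus Z))<\infty.$$
By Lemmas \ref{lem:embedding_links} and \ref{lem:mail}, $g\in W^{1,n}_{\loc}(B)$. Since $m_n(Z)=0$, we have $\|Dg\|^n\leq KJ_g$ a.e.\ in $B$. By theorems of Reshetnyak, a non-constant map with these two properties has a continuous representative, which is an open map; see \cite[Chapters I and VII]{Ric93}. As $Z$ is nowhere dense, these local extensions define a continuous open extension $F\colon\Omega\to\R^n\cup\{\infty\}$ of $f$.

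It remains to check that $F$ is injective. Otherwise there are disjoint open sets $U,V\subset\Omega$ with $F(U)\cap F(V)\neq\emptyset$. The open set $U'=(U\cap F^{-1}(F(V)))\setminus Z$ is then non-empty. So the open set $V\cap F^{-1}(F(U'))$ is non-empty, and it contains a point outside $Z$. This contradicts the injectivity of $f$.
\end{proof}

\subsection{Construction of the Cantor set}
We construct $Z$ together with the function in (iii).

\smallskip\noindent
\textbf{Cells.}
Choose an integer $N$ so large that no closed cube of the grid $N^{-1}\Z^n$ meets two of the sets $\br T+z$. Let $Y$ be the union of the hyperplanes $\{x_i=j/N\}$, $1\leq i\leq n$, $j\in\Z$. Label each grid cube by a point of $\Z^n$ as follows. A cube that meets $\br T+z$ gets the label $z$. Any other cube gets the label $z$ for which its center lies in $z+[0,1)^n$.

Let $R$ be the interior of the union of the cubes labeled $0$. Then $R$ is bounded, $\br T\subset R$, and $\partial R\subset Y$. The translates $R+z$, $z\in\Z^n$, are pairwise disjoint and cover $\R^n\setminus Y$.

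\smallskip\noindent
\textbf{The induction.}
Let $W_0=\R^n\setminus(0,1)^n$. Let $u_0$ be a Lipschitz function that vanishes on $W_0$ and equals $2$ on $[1/3,2/3]^n$. For $k\geq1$ we construct closed sets $W_k\supset W_{k-1}$, Lipschitz functions $u_k$, and numbers $0<\delta_k\leq1/k$ such that
\begin{enumerate}[(a)]
\item $u_k=u_{k-1}$ on $W_{k-1}$, and $|u_k-u_{k-1}|\leq2^{-k}$ everywhere;
\item $\int_{W_k\setminus W_{k-1}}|\nabla u_k|^p\leq4^{-n}2^{-k}$ for $1\leq p\leq n+k$;
\item $\delta_k\mathcal M\cup\delta_kY\subset\inter W_k$;
\item $\R^n\setminus\inter W_k$ can be covered by balls $B_j$ with $\sum_j\diam(B_j)^{n-1+1/k}<1/k$.
\end{enumerate}

Suppose that $W_{k-1}$ and $u_{k-1}$ are given, and let $L\geq1$ be a Lipschitz constant for $u_{k-1}$. The bounded sets $N_r(W_{k-1})\setminus W_{k-1}$ decrease to the empty set as $r\to0$. So we can choose $\delta=\delta_k\leq1/k$ such that $d=\delta\diam (R)$ satisfies
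\begin{equation}\label{eq:delta}
Ld\leq2^{-k}\quad\text{and}\quad L^{n+k}m_n\big(N_{2d}(W_{k-1})\setminus W_{k-1}\big)\leq4^{-n}2^{-k-1}.
\end{equation}
Put $R_z=\delta(R+z)$. Call $z$ \emph{free} if $R_z\cap W_{k-1}=\emptyset$. Only finitely many $z$ are free.

The compact set $[0,1]^n\cap\delta Y$ has dimension $n-1$, so it is covered by finitely many open balls satisfying the inequality in (d). Choose $\theta>0$ so small that these balls cover all points of $[0,1]^n$ within distance $\theta$ of $\delta Y$, and that $\theta<\delta\dist(\br T,\R^n\setminus R)$. Define
$$\varphi_z=\min\{1,\theta^{-1}\dist(\cdot,\R^n\setminus R_z)\},\qquad u_k=u_{k-1}+\sum_{z\text{ free}}\varphi_z\cdot\big(u_{k-1}(\delta z)-u_{k-1}\big).$$
The function $u_k$ is Lipschitz, say with constant $L'\geq1$. It agrees with $u_{k-1}$ outside the free cells. Since $\delta z\in R_z$, property (a) follows from \eqref{eq:delta}.

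Now choose $\kappa>0$ so small that the set $Y'=\br{N_\kappa(\delta Y)}$ satisfies
\begin{equation}\label{eq:kappa}
(L')^{n+k}m_n(Y'\cap[0,1]^n)\leq4^{-n}2^{-k-1},
\end{equation}
and let
$$W_k=W_{k-1}\cup Y'\cup\bigcup_{z\in\Z^n}\{\varphi_z=1\}.$$
This set is closed, since the union is locally finite. If $z$ is free, then $u_k$ is constant on $\{\varphi_z=1\}$. If $z$ is not free, then $u_k=u_{k-1}$ on $R_z$ and $R_z\subset N_{2d}(W_{k-1})$. Hence \eqref{eq:delta} and \eqref{eq:kappa} give (b).

The interior of $W_k$ contains $\delta Y$, the complement of $[0,1]^n$, and every point $x$ with $\dist(x,\R^n\setminus R_z)>\theta$ for some $z$. These last points include all of $\delta\mathcal M$ and all points at distance more than $\theta$ from $\delta Y$. This gives (c) and (d).

\smallskip\noindent
\textbf{The limit.}
Let $Z=\R^n\setminus\bigcup_k\inter W_k$, a compact subset of $[0,1]^n$. By (c), $Z$ avoids chain mail. It also misses the arbitrarily fine grids $\delta_kY$, so it is totally disconnected. By (d), its Hausdorff dimension is at most $n-1$.

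By (a), $u_k$ converges uniformly to a continuous function $u$, and $u=u_k$ on $W_k$. In particular, $u$ is locally Lipschitz in $\R^n\setminus Z$, and $\nabla u=\nabla u_k$ a.e.\ on $W_k\setminus Z$. By (b), $u\in W^{1,p}(\R^n\setminus Z)$ for every $p<\infty$, and $\int_{\R^n\setminus Z}|\nabla u|\leq4^{-n}$. On the other hand, $u$ vanishes outside $(0,1)^n$ and $u\geq1$ on $[1/3,2/3]^n$. If $u$ were in $W^{1,1}_{\loc}(\R^n)$, then, since $m_n(Z)=0$, we would have
$$3^{-n}\leq\int|u|\leq\int|\partial_1u|\leq4^{-n},$$
which is absurd. This proves (iii).

Finally, we replace $Z$ by its largest perfect subset. This deletes only countably many points. Almost every line in a given direction misses them, so (iii) remains true. In particular the new set is non-empty, and it is a Cantor set that avoids chain mail. Lemmas \ref{lem:tned} and \ref{lem:extension} give (i) and (ii).

If a closed set $Z$ is $\CNED$, then every continuous function on $\R^n$ that lies in $W^{1,n}(\R^n\setminus Z)$ belongs to $W^{1,n}(\R^n)$ \cite[Theorem 1.4]{Nta24b}. So (iii) implies (iv). Sets of dimension less than $n-1$ are $\CNED$, so $Z$ has dimension exactly $n-1$. \qed

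\section{Proof of Theorem \ref{thm:volume}}\label{sec:volume}

By Corollary \ref{cor:removable} we may delete the closed $\TNED$ set from $\Omega$. So we assume that $A\subset\Omega$ has $\sigma$-finite Hausdorff $(n-1)$-measure. Let $\nu(S)=m_n(f(S))$ for Borel sets $S\subset\Omega$. Define an outer measure on $\Omega$ by
$$\Psi(S)=\inf\sum_i\diam(S_i)^{n-1}\diam(f(S_i)),$$
where the infimum is over all countable covers of $S$ by sets $S_i\subset\Omega$.

\smallskip\noindent
\textbf{The covering estimate.}
We claim that if $O\subset\subset\Omega$ is open, $S\subset O$, and $V_f<M$ on $S$, then
\begin{equation}\label{eq:psi}
\Psi(S)\leq CM\,m_n(O)^{1-1/n}\nu(O)^{1/n}.
\end{equation}
For $x\in S$ choose a Borel set $U_x$ with $x\in U_x\subset O$ such that $r_x=\diam (U_x)>0$ and $s_x=\diam (f(U_x))$ satisfy $r_x^n\leq Mm_n(U_x)$ and $s_x^n\leq M\nu(U_x)$. Fix $\lambda>0$. Let $X_j$ be the set of $x\in S$ for which $j$ is the least non-negative integer with $s_x\leq2^j\lambda r_x$. Equip $\Omega$ with the metric
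$$d_j(x,y)=\max\{|x-y|,(2^j\lambda)^{-1}|f(x)-f(y)|\}.$$
For $x\in X_j$ we have $U_x\subset B_{d_j}(x,2r_x)$. The $5B$-covering lemma \cite[Theorem 1.2]{Hei01} gives points $x_i\in X_j$ such that the sets $U_{x_i}$ are pairwise disjoint and the balls $B_{d_j}(x_i,10r_{x_i})$ cover $X_j$. There are countably many such points, since each $U_{x_i}$ has positive measure. Hence
$$\Psi(X_j)\leq20^n\,2^j\lambda\sum_ir_{x_i}^n.$$
For $j=0$ we use $\sum_i r_{x_i}^n\leq Mm_n(O)$. For $j\geq1$ we have $r_{x_i}<(2^{j-1}\lambda)^{-1}s_{x_i}$ and $\sum_i s_{x_i}^n\leq M\nu(O)$. Summing over $j$, we obtain
$$\Psi(S)\leq CM\Big(\lambda\, m_n(O)+\nu(O)\sum_{j\geq1}(2^j\lambda)^{1-n}\Big)\leq CM\big(\lambda\,m_n(O)+\lambda^{1-n}\nu(O)\big).$$
The choice $\lambda^n=\nu(O)/m_n(O)$ yields \eqref{eq:psi}.

\smallskip\noindent
\textbf{The exceptional sets.}
The set $G$ is a countable union of relatively compact subsets of $\Omega$ on each of which $V_f$ is bounded. Each of them lies in open sets $O$ for which one of $m_n(O)$, $\nu(O)$ is arbitrarily small while the other stays bounded. So $\Psi(G)=0$ by \eqref{eq:psi}. A relatively compact subset of $\Omega$ with finite Hausdorff $(n-1)$-measure is $\Psi$-null by the local uniform continuity of $f$. So $\Psi(A)=0$ as well. Therefore
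\begin{equation}\label{eq:psi2}
\Psi(O)\leq CH\,m_n(O)^{1-1/n}\nu(O)^{1/n}\quad\text{for every open }O\subset\subset\Omega.
\end{equation}

\smallskip\noindent
\textbf{Sobolev regularity.}
Let $Q=Q_z^\delta$, let $4Q$ be the concentric open cube of side $4\delta$, and suppose that $4Q\subset\subset\Omega$. Let $\{S_l\}$ be a countable cover of $4Q$. For $x\in Q$, the image of the segment $[x,x+\delta e_i]$ is connected. Hence $|f(x+\delta e_i)-f(x)|$ is at most the sum of $\diam (f(S_l))$ over the sets $S_l$ that meet this segment. For fixed $l$, the points $x\in Q$ for which this happens lie in a box of measure at most $\delta(2\diam (S_l))^{n-1}$. Integrating and using \eqref{eq:psi2}, we get
$$\int_Q|f(x+\delta e_i)-f(x)|\,dx\leq C\delta\,\Psi(4Q)\leq CH\delta^n\nu(4Q)^{1/n}.$$
Thus the averages $a_z$ of $f$ over $Q_z^\delta$ satisfy $|a_{z+e_i}-a_z|^n\leq CH^n\nu(4Q_z^\delta)$.

The cubes $4Q_z^\delta$ have bounded overlap, and the step functions with values $a_z$ converge locally uniformly to $f$ as $\delta\to0$. Lemma \ref{lem:difference} now shows that $f\in W^{1,n}_{\loc}(\Omega)$ and
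$$\int_B\|Df\|^n\leq CH^n\nu(\br B)$$
for every ball $B\subset\subset\Omega$. An orientation-preserving homeomorphism in $W^{1,n}_{\loc}$ is differentiable a.e., and the derivative of $\nu$ with respect to $m_n$ equals $J_f$ a.e. Shrinking $B$ to a point, we conclude that $\|Df\|^n\leq CH^nJ_f$ a.e. \qed

\end{document}
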